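\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathrm{E}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\tod}{\stackrel{\mathcal D}{\to}}

\title{Asymptotic normality of the least squares variance estimator without quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Tong, Ma and Wang that the least squares estimator of the residual variance is asymptotically normal with the efficient variance. Up to a small remainder, every lagged Rice estimator equals the average of the squared errors minus a sample autocovariance. The fitted intercept reproduces the first term exactly and averages the second away, so the classical central limit theorem suffices. The proof needs four moments rather than six, and a Lipschitz mean function rather than a bounded second derivative. When the second derivative is bounded, the same decomposition extends the bandwidth range from $\mathrm{o}(n^{1/2})$ to $\mathrm{o}(n^{5/6})$, which is best possible.
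\end{abstract}

\section{Introduction}\label{sec1}

Suppose that we observe
\begin{equation}\label{model}
y_i=g(x_i)+\varepsilon_i,\qquad x_i=i/n,\quad i=1,\dots,n,
\end{equation}
where $g$ is an unknown function on $[0,1]$ and the $\varepsilon_i$ are independent copies of a random variable $\varepsilon$ with mean zero and variance $\sigma^2\in(0,\infty)$. Put $\gamma_4=\E(\varepsilon^4)/\sigma^4$. If $g$ were known, one could estimate $\sigma^2$ by
\[
\tilde\sigma^2=\frac1n\sum_{i=1}^n\varepsilon_i^2,
\]
whose variance is $(\gamma_4-1)\sigma^4/n$. The question is whether one can do as well without knowing or fitting $g$.

Rice \cite{Rice} removed the trend by differencing neighbouring observations. His estimator is the case $k=1$ of
\[
s_k=\frac1{2(n-k)}\sum_{i=1}^{n-k}(y_{i+k}-y_i)^2 .
\]
Hall, Kay and Titterington \cite{HKT} found the best difference sequence of each fixed order, and its asymptotic variance still exceeds that of $\tilde\sigma^2$. For a random design, M\"uller, Schick and Wefelmeyer \cite{MSW} obtained an efficient estimator from a weighted U-statistic of squared differences.

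Tong and Wang \cite{TW} regressed $s_1,\dots,s_m$ on $d_k=k^2/n^2$, where $2\le m<n$. They used the weights $w_k=(n-k)/N$, with $N=\sum_{k=1}^m(n-k)$, and estimated $\sigma^2$ by the fitted intercept. Writing $\bar d_w=\sum_{k=1}^m w_kd_k$ and $v=\sum_{k=1}^m w_k(d_k-\bar d_w)^2$, this least squares estimator is
\begin{equation}\label{est}
\hat\sigma^2=\sum_{k=1}^m w_kb_ks_k,\qquad b_k=1-\bar d_w(d_k-\bar d_w)/v .
\end{equation}
Related constructions are studied in \cite{DTZ,WY}. The main theorem of Tong, Ma and Wang \cite[Theorem 2]{TMW} states that
\begin{equation}\label{clt}
\sqrt n(\hat\sigma^2-\sigma^2)\tod N\{0,(\gamma_4-1)\sigma^4\}
\end{equation}
when $g''$ is bounded, $\E(\varepsilon^6)<\infty$ and $m=n^r$ with $0<r<1/2$. Their proof rests on Whittle's \cite{Whittle} limit theorem for quadratic forms and on matrix estimates from \cite{TW}.

Here we prove \eqref{clt} by comparing each $s_k$ directly with $\tilde\sigma^2$. Section \ref{sec2} states the result, and Appendix \ref{appA} contains the whole proof. Section \ref{sec3} compares the argument with earlier ones. The last two sections are complements on which the proof does not depend: Section \ref{sec4} finds how large the bandwidth may be, and Section \ref{sec5} verifies the efficiency bound for the fixed design.

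\section{Least squares estimator}\label{sec2}

The coefficients in \eqref{est} enter our bound through the single number $B=\sum_{k=1}^m w_kb_k^2$.

\begin{theorem}\label{thm1}
Let $g$ be Lipschitz with constant $K$. For all $2\le m<n$,
\begin{equation}\label{bound}
\E|\hat\sigma^2-\tilde\sigma^2|\le\sqrt B\,\biggl\{\frac{\sigma^2}{\sqrt N}+2(\sigma+K)^2\,\frac mn\biggr\}.
\end{equation}
If $\E(\varepsilon^4)<\infty$, $m\to\infty$ and $m=\mathrm{o}(n^{1/2})$, then \eqref{clt} holds.
\end{theorem}

The proof is in Appendix \ref{appA}. A function on $[0,1]$ with bounded second derivative is Lipschitz, so Theorem \ref{thm1} contains Theorem 2 of \cite{TMW}.

The reason for the result is that
\[
s_k\approx\tilde\sigma^2-c_k,\qquad\text{where } c_k=\frac1{n-k}\sum_{i=1}^{n-k}\varepsilon_i\varepsilon_{i+k}.
\]
The strong correlation among the $s_k$ found in \cite{TMW} comes from the common term $\tilde\sigma^2$, which acts as a random intercept. The $c_k$ are exactly uncorrelated, with variances $\sigma^4/(Nw_k)$. We are therefore in the textbook setting of weighted least squares, and the fit recovers the intercept $\tilde\sigma^2$ with standard error $\sigma^2\sqrt{B/N}$. This is of order $(nm)^{-1/2}$.

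The proof also applies when each $w_k$ is replaced by $1/m$ in the definitions of $\bar d_w$, $v$, $b_k$, $B$ and $\hat\sigma^2$. It then gives \eqref{bound} with $m(n-m)$ in place of $N$. Thus, for the bandwidths in Theorem \ref{thm1}, the ordinary and the weighted least squares intercepts differ by $\mathrm{o}_p(n^{-1/2})$, in agreement with Section 3 of \cite{TMW}.

\section{Comparison with earlier proofs}\label{sec3}

The only earlier proof of \eqref{clt} that we know is that of Tong, Ma and Wang \cite{TMW}. They write $\hat\sigma^2=\mathbf y^TD\mathbf y/\operatorname{tr}(D)$ for an $n\times n$ band matrix $D$, and take from \cite{TW} five estimates, three for sums involving the $b_k$ and two for the action of $D$ on the mean vector. They then split $D$ into a Toeplitz part and a boundary part, apply Whittle's theorem to the former, bound the latter, and correct the centring and the scale. The sixth moment is assumed for the sake of Whittle's theorem. Appendix \ref{appA} uses neither the matrix nor these estimates, and it needs no limit theorem for dependent variables or triangular arrays.

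The strategy of reducing a difference-based estimator to $\tilde\sigma^2$ is not new. It is an instance of Hoeffding's \cite{Hoeffding} projection method, and M\"uller, Schick and Wefelmeyer \cite{MSW} carried it out for their U-statistic. Theirs is the closest argument to ours, although it concerns a random design and nonnegative weights, whereas the $b_k$ change sign. The orthogonality of the lagged products is also classical, and underlies the variance formula in \cite{HKT}.

What shortens the argument here is that the reduction is made one lag at a time, before any weights are applied. Projecting the full quadratic form would require control of the coefficient of each $\varepsilon_i^2$, and these coefficients are partial sums of the $b_k$ that vary near the boundary. Working by lags, we obtain $\tilde\sigma^2$ with coefficient exactly one. The boundary and the mean function are then handled together by one first-moment bound that does not involve the weights.

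\section{The range of the bandwidth}\label{sec4}

Theorem \ref{thm1} does not exploit the fact that the regression removes any term proportional to $d_k$. Doing so allows much larger bandwidths.

\begin{theorem}\label{thm2}
Let $g''$ be bounded, $\E(\varepsilon^4)<\infty$ and $m\to\infty$.
\begin{enumerate}
\item[(i)] If $m=\mathrm{o}(n^{5/6})$, then $n\E(\hat\sigma^2-\tilde\sigma^2)^2\to0$ and \eqref{clt} holds.
\item[(ii)] If $g(x)=x^2$ and $m/n^{5/6}\to\kappa\in(0,\infty)$, then
$\sqrt n(\hat\sigma^2-\sigma^2)\tod N\{\kappa^3/48,(\gamma_4-1)\sigma^4\}$.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{appB}. The exponent $5/6$ already occurs in the bias estimate of \cite{TMW}, where it is the boundary term that forces $r<1/2$. Part (i) covers the choice $m=n^{1/2}$, which is used in the simulations of \cite{TMW} but lies outside their theorem. Part (ii) shows that the range cannot be enlarged.

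\section{The efficiency bound for the fixed design}\label{sec5}

Tong, Ma and Wang \cite{TMW} identified $(\gamma_4-1)\sigma^4$ as the efficiency bound by a tangent space calculation with random covariates; see also \cite{MSW}. For completeness, we derive the bound directly in model \eqref{model}, using the standard bounded-score submodels \cite[Chapter 25]{vdV}. No error density is required.

Fix $g$ and the law $P$ of $\varepsilon$. Let $h$ be bounded and measurable, with $\E h(\varepsilon)=0$ and $\E h^2(\varepsilon)>0$. For small $|t|$, let $y_i=g(x_i)+e_i$, where the $e_i$ are independent with law $\mathrm dP_t=(1+th)\,\mathrm dP$. This is model \eqref{model} with mean function $g+\mu_t$ and error variance $\sigma_t^2$, where
\begin{equation}\label{sub}
\mu_t=t\,\E\{\varepsilon h(\varepsilon)\},\qquad
\sigma_t^2=\sigma^2+t\,\E\{(\varepsilon^2-\sigma^2)h(\varepsilon)\}-\mu_t^2 .
\end{equation}
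Call an estimator $T_n$ regular, with limit law $\Lambda$, if for every such $h$ and every real $u$ the law of $\sqrt n(T_n-\sigma_t^2)$ under $t=u/\sqrt n$ converges to $\Lambda$.

\begin{theorem}\label{thm3}
Let $1<\gamma_4<\infty$. The limit law of any regular estimator has variance at least $(\gamma_4-1)\sigma^4$. Under the conditions of Theorem \ref{thm1}, $\hat\sigma^2$ is regular and attains this bound.
\end{theorem}

The proof is in Appendix \ref{appC}.

\appendix

\section{Proof of Theorem \ref{thm1}}\label{appA}

\emph{One lag.} Let $\delta_{ik}=g(x_{i+k})-g(x_i)$, so that $|\delta_{ik}|\le Kk/n$. Let $A_k$ and $A_k'$ be the averages of the first $n-k$ and of the last $n-k$ of $\varepsilon_1^2,\dots,\varepsilon_n^2$. Expanding the squares in $s_k$ gives $s_k=\tilde\sigma^2-c_k+R_k$, where
\begin{equation}\label{rem}
R_k=\frac{A_k+A_k'}2-\tilde\sigma^2
+\frac1{n-k}\sum_{i=1}^{n-k}\Bigl\{\delta_{ik}(\varepsilon_{i+k}-\varepsilon_i)+\frac{\delta_{ik}^2}2\Bigr\}.
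\end{equation}
Now $A_k-\tilde\sigma^2=(k/n)A_k-n^{-1}\sum_{i>n-k}\varepsilon_i^2$ is a difference of two nonnegative variables, each with mean $\sigma^2k/n$. The same is true of $A_k'-\tilde\sigma^2$. Since $\E|\varepsilon|\le\sigma$, we get for $k\le m$
\[
\E|R_k|\le2\sigma^2\frac kn+2\sigma K\frac kn+\frac{K^2k^2}{2n^2}\le2(\sigma+K)^2\frac mn .
\]

\emph{All lags.} From $\sum w_k=1$ and $\sum w_k(d_k-\bar d_w)=0$ we have $\sum w_kb_k=1$ and $B=1+\bar d_w^{\,2}/v$. The first identity gives
\begin{equation}\label{dec}
\hat\sigma^2-\tilde\sigma^2=-\sum_{k=1}^m w_kb_kc_k+\sum_{k=1}^m w_kb_kR_k .
\end{equation}
The products $\varepsilon_i\varepsilon_j$, $i<j$, are orthogonal with second moment $\sigma^4$. Hence the first sum has second moment $\sum w_k^2b_k^2\sigma^4/(n-k)=\sigma^4B/N$. In the second sum, $\sum w_k|b_k|\le\sqrt B$ by the Cauchy--Schwarz inequality. This proves \eqref{bound}.

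\emph{The limit.} Let $m\to\infty$ and $m/n\to0$. Both $n-k$ and $N/m$ lie in $[n-m,n]$, so $mw_k\to1$ uniformly in $k\le m$. By convergence of Riemann sums,
\begin{equation}\label{riem}
\sum_{k=1}^m w_k(k/m)^j\to\frac1{j+1},\qquad j=1,2,\dots.
\end{equation}
Thus $\bar d_w/d_m\to1/3$ and $v/d_m^2\to1/5-1/9$, so that $B\to9/4$. Now \eqref{bound} gives
\[
\sqrt n\,\E|\hat\sigma^2-\tilde\sigma^2|=\mathrm O(m^{-1/2}+mn^{-1/2}),
\]
which tends to zero when $m=\mathrm{o}(n^{1/2})$. The central limit theorem for the independent and identically distributed variables $\varepsilon_i^2$, together with Slutsky's theorem, yields \eqref{clt}. \qed

\section{Proof of Theorem \ref{thm2}}\label{appB}

In both parts $m\to\infty$ and $m/n\to0$, so \eqref{riem} holds and $B\to9/4$. Put $K=\sup|g'|$ and $\tau^2=\var(\varepsilon^2)$, and write $\sd$ for standard deviation. Each of $A_k-\tilde\sigma^2$ and $A_k'-\tilde\sigma^2$ has variance $\tau^2k/\{n(n-k)\}$. Each of $\sum_i\delta_{ik}\varepsilon_i$ and $\sum_i\delta_{ik}\varepsilon_{i+k}$ has variance at most $(n-k)(\sigma Kk/n)^2$. By \eqref{rem} and the triangle inequality,
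\[
\max_{k\le m}\sd(R_k)\le\frac{\tau\sqrt{m/n}+2\sigma Km/n}{\sqrt{n-m}}=\mathrm{o}(n^{-1/2}).
\]
It follows from \eqref{dec} that
\begin{equation}\label{sdb}
\sd(\hat\sigma^2-\tilde\sigma^2)\le\sqrt B\Bigl\{\sigma^2N^{-1/2}+\max_{k\le m}\sd(R_k)\Bigr\}=\mathrm{o}(n^{-1/2}).
\end{equation}
It remains to examine the mean,
\[
\E(\hat\sigma^2-\tilde\sigma^2)=\sum_{k=1}^m w_kb_k\E R_k,\qquad
\E R_k=\frac1{2(n-k)}\sum_{i=1}^{n-k}\delta_{ik}^2 .
\]
We shall use the identity $\sum w_kb_kd_k=\bar d_w-\bar d_wv/v=0$.

(i) Taylor's theorem gives $\delta_{ik}^2=d_kg'(x_i)^2+\mathrm O(k^3/n^3)$ uniformly in $i$ and $k$. The average of $g'(x_i)^2$ over $i\le n-k$ differs from its average over $i\le n$ by at most $K^2k/n$. Hence $\E R_k=J_nd_k+\mathrm O(k^3/n^3)$, where $J_n=\sum_{i=1}^n g'(x_i)^2/(2n)$ does not depend on $k$. Therefore
\[
\E(\hat\sigma^2-\tilde\sigma^2)=\mathrm O(m^3/n^3)=\mathrm{o}(n^{-1/2}).
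\]
Together with \eqref{sdb} and the central limit theorem for $\tilde\sigma^2$, this proves (i).

(ii) Here $\delta_{ik}=k(2i+k)/n^2$. The numbers $2i+k$, $1\le i\le n-k$, have mean $n+1$ and variance $\{(n-k)^2-1\}/3$. So
\[
\E R_k=\frac{3(n+1)^2+n^2-1}{6n^2}\,d_k-\frac{k^3}{3n^3}+\frac{k^4}{6n^4}.
\]
In $\sum w_kb_k\E R_k$, the first term contributes zero and the third contributes $\mathrm O(m^4/n^4)$. For the second, \eqref{riem} gives
\[
\sum_{k=1}^m w_kb_k(k/m)^3\to\frac14-\frac{(1/3)(1/6-1/12)}{4/45}=-\frac1{16}.
\]
Thus $\sqrt n\,\E(\hat\sigma^2-\tilde\sigma^2)\to\kappa^3/48$. By \eqref{sdb}, $\sqrt n(\hat\sigma^2-\tilde\sigma^2)$ tends to the same constant in probability, and (ii) follows. \qed

\section{Proof of Theorem \ref{thm3}}\label{appC}

We use H\'ajek's convolution theorem \cite[Theorem 8.8]{vdV} in the following form. Let the observations be independent with law $P_t$, where the family is differentiable in quadratic mean at $t=0$ with Fisher information $I>0$, and let $\psi$ be differentiable at $0$. Suppose that $\sqrt n\{T_n-\psi(u/\sqrt n)\}$ has the same limit law $\Lambda$ under $P_{u/\sqrt n}$ for every real $u$. Then $\Lambda$ is the convolution of $N\{0,\psi'(0)^2/I\}$ with some probability law.

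In the submodels of Section \ref{sec5} the function $g$ is fixed, so observing the $y_i$ is equivalent to observing the $e_i$. Since $\sqrt{1+th}=1+th/2+\mathrm O(t^2)$ uniformly, the family is differentiable in quadratic mean with $I=\E h^2(\varepsilon)$. Take $\psi(t)=\sigma_t^2$. By \eqref{sub}, the variance of $\Lambda$, which may be infinite, is at least
\[
\bigl[\E\{(\varepsilon^2-\sigma^2)h(\varepsilon)\}\bigr]^2\big/\,\E h^2(\varepsilon).
\]
Choose $h(x)=\min(x^2,M)-\E\min(\varepsilon^2,M)$ and let $M\to\infty$. Then $h(\varepsilon)\to\varepsilon^2-\sigma^2$ in mean square, and the lower bound tends to $(\gamma_4-1)\sigma^4$.

To see that $\hat\sigma^2$ is regular, let $t=u/\sqrt n$. The function $g+\mu_t$ has Lipschitz constant $K$ and $\sigma_t^2\to\sigma^2$. So \eqref{bound}, applied under $P_t$, gives
\[
\hat\sigma^2=\frac1n\sum_{i=1}^n(e_i-\mu_t)^2+\mathrm{o}_p(n^{-1/2}).
\]
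Because $\mathrm dP_t/\mathrm dP\to1$ uniformly and $\mu_t\to0$, the variables $(e_1-\mu_t)^4$ are uniformly integrable and $\var\{(e_1-\mu_t)^2\}\to(\gamma_4-1)\sigma^4$. Lindeberg's theorem gives $\sqrt n(\hat\sigma^2-\sigma_t^2)\tod N\{0,(\gamma_4-1)\sigma^4\}$ for every $h$ and $u$. \qed

\end{document}
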